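# A one-page proof of the matrix Dufresne identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rider and Valkó proved that $\int_0^\infty M_tM_t^T\,dt$ has an inverse Wishart law when $M$ is a Brownian motion on $GL_r(\mathbb R)$ with drift $-\mu$ and $2\mu>r-1$. We give a short, self-contained proof in the whole range of parameters. It uses a linear change of variables, Itô's formula, and the fact that two probability densities with $g\le f$ are equal almost everywhere. Convergence of the integral follows from the same argument. The proof also covers the complex and quaternion cases.

## 1. Introduction

### The theorem

Let $B_t$ be an $r\times r$ matrix of independent standard real Brownian motions, and let $M_t$ solve the Itô equation

$$dM_t=M_t\,dB_t+(\tfrac12-\mu)M_t\,dt,\qquad M_0=I. \tag{1}$$

Put

$$Y_t=M_tM_t^T,\qquad A_t=\int_0^tY_s\,ds,\qquad \kappa=\frac{r+1}{2}.$$

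For symmetric matrices, $a>b$ means that $a-b$ is positive definite. Densities are taken with respect to Lebesgue measure $\prod_{i\le j}da_{ij}$ on symmetric matrices. For real $\mu$ with $2\mu>r-1$, the standard *inverse Wishart law with parameter $2\mu$* is the probability law with density

$$f(a)=c\,(\det a)^{-\mu-\kappa}\exp\left(-\tfrac12\operatorname{tr}a^{-1}\right)\mathbf 1_{\{a>0\}}, \tag{2}$$

where $c=c(r,\mu)$ is the normalizing constant.

**Theorem 1** (Rider–Valkó [10, Theorem 1]). *If $2\mu>r-1$, then $A_\infty=\int_0^\infty M_tM_t^T\,dt$ converges almost surely and has density $f$.*

The case $r=1$ is Dufresne's identity [4]. The matrix case was conjectured by Ramírez and Rider in their work on the spiked hard edge [9].

### Earlier proofs

Rider and Valkó gave two proofs. The first reverses time to build a stationary diffusion on the cone of positive definite matrices. Its invariant law is then identified, in matrix or eigenvalue coordinates, using the adjoint generator, regularity theory and an analysis of boundary terms. The second follows Baudoin and O'Connell [2]. It characterizes the Laplace transform of $A_\infty$ by a Feynman–Kac equation, and checks by a Mellin transform on the cone that a matrix Bessel function solves this equation. Both proofs rely on the exponential growth rate of $M$, which is computed from the stochastic differential equation for its singular values.

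The simplest earlier proof I know is O'Connell's [8, §5, Corollary 4]. It keeps the Feynman–Kac argument and replaces the Mellin computation by an intertwining relation. That relation comes from the self-adjointness of the Laplacian on the cone. The growth rate of $M$ is quoted from [10].

Grabsch and Texier [7] and Gautié, Bouchaud and Le Doussal [5] derive real and complex versions from stationary Fokker–Planck equations. Arista, Bisi and O'Connell [1] prove a discrete-time analogue. Chhaibi and Defosseux [3] obtain the identity on symmetric cones as a scaling limit of a discrete-time identity.

### What is new

The contribution of this note is the proof. Let $Z$ have density $f$ and be independent of $B$. We show that the conditional density of $A_t+M_tZM_t^T$ given $B$, evaluated at a fixed matrix, is a stochastic exponential for as long as it is positive. The density of $A_t+M_tZM_t^T$ is therefore at most $f$, and so it equals $f$. Then we let $t\to\infty$.

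This removes the analytic ingredients of the proof in [8]:

| Task | In [8] | Here |
|---|---|---|
| Convergence of $A_\infty$ | Lyapunov exponents, from [10] | Follows from the main step |
| Main computation | Matrix Bessel equation, by differentiation under the integral and an intertwining | A sum of three scalar Itô differentials |
| Integration over the cone | Integration by parts for the invariant Laplacian | Two densities both have mass one |
| Identification of the law | Feynman–Kac, uniqueness for the equation, uniqueness of Laplace transforms | An almost sure limit |

Several ingredients are known. Identifying a perpetuity through a fixed-point equation in law is classical; see Vervaat [12]. So is the principle that a subinvariant probability measure of a Markov kernel is invariant. The process $\rho_t(a)$ below appears, up to normalization, in [10, §3.1], which follows the scalar work of Matsumoto and Yor [11]. There its martingale property is *deduced from* Theorem 1, in order to enlarge a filtration. For $r=1$, Goodman and Kim [6] use closely related stopped exponentials to study the law of $A_t$.

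The point here is that the deduction in [10] can be reversed. Moreover, the reverse direction needs only the supermartingale inequality, which requires no integrability estimate and no information at the boundary of the cone. No result from the papers cited above is used in the proof.

## 2. Proof of Theorem 1

We first record three standard formulas, with their proofs.

Since $dB\,dB^T=rI\,dt$, the product rule and (1) give

$$dY=M(dB+dB^T)M^T+2(\kappa-\mu)Y\,dt. \tag{3}$$

Next, $\det(I+x)=1+\operatorname{tr}x+\frac12\left[(\operatorname{tr}x)^2-\operatorname{tr}(x^2)\right]+O(\|x\|^3)$, and $(\operatorname{tr}dB)^2=\operatorname{tr}(dB\,dB)=r\,dt$. So the second-order term in Itô's formula for $\det M$ vanishes, and $d\det M=\det M\,\left(\operatorname{tr}dB+r(\frac12-\mu)\,dt\right)$. Hence

$$\det M_t=\exp(\operatorname{tr}B_t-r\mu t). \tag{4}$$

In particular, $M_t$ is invertible.

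Finally, for invertible $m$, the linear map $z\mapsto mzm^T$ on symmetric matrices has Jacobian $\det(mm^T)^\kappa$. This is immediate for diagonal $m$. It holds for orthogonal $m$ because the map then preserves the Euclidean norm $(\operatorname{tr}z^2)^{1/2}$. The singular value decomposition gives the general case.

### Step 1. A conditional density

Let $Z$ have density $f$ and be independent of $B$. Set

$$Z_t=A_t+M_tZM_t^T.$$

Given $B$, the matrix $Z_t$ is an affine image of $Z$. Its conditional density at $a$ is $(\det Y_t)^{-\kappa}f\left(M_t^{-1}(a-A_t)M_t^{-T}\right)$. By (2), this equals

$$\rho_t(a)=c\,(\det Y_t)^{\mu}\,\det(a-A_t)^{-\mu-\kappa}\exp\left(-\tfrac12\operatorname{tr}P_t\right)\mathbf 1_{\{a>A_t\}}, \tag{5}$$

where $P_t=M_t^T(a-A_t)^{-1}M_t$. By Tonelli's theorem, $Z_t$ has density $a\mapsto\mathbb E\,\rho_t(a)$. Note that $\rho_0=f$.

### Step 2. For every $t$, the matrix $Z_t$ has density $f$

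Fix $a>0$, and work on the time interval on which $a>A_t$. There $R=(a-A)^{-1}$ is continuously differentiable in time, with $dR=RYR\,dt$. The matrix $P$ is symmetric, and cyclicity of the trace gives $\operatorname{tr}(RY)=\operatorname{tr}P$ and $\operatorname{tr}(RYRY)=\operatorname{tr}(P^2)$. From (4), from $dA=Y\,dt$, and from (3), respectively,

$$
\begin{aligned}
d\log\det Y&=2\operatorname{tr}dB-2r\mu\,dt,\\
d\log\det(a-A)&=-\operatorname{tr}P\,dt,\\
d\operatorname{tr}P&=2\operatorname{tr}(P\,dB)+2(\kappa-\mu)\operatorname{tr}P\,dt+\operatorname{tr}(P^2)\,dt.
\end{aligned}
$$

Multiply these lines by $\mu$, $-(\mu+\kappa)$ and $-\frac12$, and add. With $K=2\mu I-P$, we get

$$
\begin{aligned}
d\log\rho(a)&=\operatorname{tr}(K\,dB)-\left(2r\mu^2-2\mu\operatorname{tr}P+\tfrac12\operatorname{tr}(P^2)\right)dt\\
&=\operatorname{tr}(K\,dB)-\tfrac12\operatorname{tr}(K^2)\,dt.
\end{aligned}\tag{6}
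$$

Since $K$ is symmetric, $(\operatorname{tr}(K\,dB))^2=\sum_{i,j}K_{ij}^2\,dt=\operatorname{tr}(K^2)\,dt$. Thus (6) says that $d\rho(a)=\rho(a)\operatorname{tr}(K\,dB)$.

Let $\tau_n\in[0,\infty]$ be the first time $t$ at which the least eigenvalue of $a-A_t$ is at most $1/n$. Then $\rho_{t\wedge\tau_n}(a)$ is a positive local martingale, hence a supermartingale. Therefore

$$\mathbb E\left[\rho_t(a)\mathbf 1_{\{\tau_n>t\}}\right]\le\mathbb E\,\rho_{t\wedge\tau_n}(a)\le\rho_0(a)=f(a).$$

The least eigenvalue of $a-A_t$ is continuous and nonincreasing in $t$, so the events $\{\tau_n>t\}$ increase to $\{a>A_t\}$. Outside this event, $\rho_t(a)=0$. Monotone convergence gives

$$\mathbb E\,\rho_t(a)\le f(a). \tag{7}$$

If $a$ is not positive definite, both sides of (7) vanish, so (7) holds for every symmetric $a$. Both sides are probability densities in $a$, so they agree almost everywhere. Hence $Z_t$ has density $f$.

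### Step 3. The limit $t\to\infty$

Write $\|m\|^2=\operatorname{tr}(mm^T)$. Since $\operatorname{tr}A_t\le\operatorname{tr}Z_t$, Step 2 gives $\mathbb P(\operatorname{tr}A_t>x)\le\mathbb P(\operatorname{tr}Z>x)$. Letting $t\to\infty$ and then $x\to\infty$ shows that, almost surely,

$$\int_0^1\sum_{n\ge0}\|M_{s+n}\|^2\,ds=\int_0^\infty\|M_t\|^2\,dt=\lim_{t\to\infty}\operatorname{tr}A_t<\infty.$$

So the integral defining $A_\infty$ converges absolutely. By Fubini's theorem, there is also a deterministic $s\in[0,1]$ with $\sum_n\|M_{s+n}\|^2<\infty$ almost surely. For this $s$ we have $M_{s+n}\to0$, and therefore

$$Z_{s+n}=A_{s+n}+M_{s+n}ZM_{s+n}^T\longrightarrow A_\infty\qquad\text{almost surely}.$$

Every $Z_{s+n}$ has the same law, with density $f$. Hence so does $A_\infty$. ∎

The hypothesis $2\mu>r-1$ was used only to ensure that (2) defines a probability density.

## 3. The complex and quaternion cases

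This section is not needed for Theorem 1. It shows that the same proof gives the extension in [10, Corollary 10].

Let $\mathbb F$ be $\mathbb R$, $\mathbb C$ or $\mathbb H$, of real dimension $\beta=1,2$ or $4$, and now put

$$\kappa=1+\frac{\beta(r-1)}2.$$

Write $m^*$ for the conjugate transpose, and $\operatorname{tr}$ for the real part of the trace, which is cyclic. The determinant of a Hermitian matrix is the product of its $r$ real eigenvalues.

If $m_{\mathbb R}$ denotes $m$ viewed as a real $\beta r\times\beta r$ matrix, then $\operatorname{tr}m=\beta^{-1}\operatorname{tr}m_{\mathbb R}$, and $\det y=(\det y_{\mathbb R})^{1/\beta}$ for $y>0$. So the usual formulas for the derivatives of $\log\det$ remain valid, as does $\det(mzm^*)=\det(mm^*)\det z$ for $z>0$.

For $2\mu>r-1$, the inverse $\mathbb F$-Wishart law with parameter $2\mu$ has the following density on Hermitian matrices:

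$$f_\beta(a)=c\,(\det a)^{-\beta\mu-\kappa}\exp\left(-\tfrac\beta2\operatorname{tr}a^{-1}\right)\mathbf 1_{\{a>0\}}.$$

A *unit* $\mathbb F$-valued Brownian motion has $\beta$ independent real components, each of variance $t/\beta$. Let $M$ solve

$$dM=M\,dW+(\nu-\mu)M\,dt,\qquad M_0=I,$$

in either of the two settings of [10]:

- **(a)** The entries of $W$ are independent unit $\mathbb F$-valued Brownian motions, and $\nu=\frac1\beta-\frac12$.
- **(b)** $W$ is as in (a), except that each diagonal entry is replaced by its real part, and $\nu=\frac1{2\beta}$. This is the process that arises at the spiked hard edge [9].

**Theorem 2.** *If $2\mu>r-1$, then in both settings $\int_0^\infty M_tM_t^*\,dt$ converges almost surely and has density $f_\beta$.*

In setting (b), [10] states only the law of the eigenvalues. The proof below gives the law of the whole matrix with no extra work.

*Proof.* As in the derivation of (4), $\det M_{\mathbb R}$ solves a scalar linear equation driven by a continuous semimartingale. It therefore never vanishes, and $M$ is invertible.

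Put $Y=MM^*$, $A_t=\int_0^tY_s\,ds$ and $H=W+W^*$. We have $dW\,dW^*=rI\,dt$ in (a), and $dW\,dW^*=(r-1+\frac1\beta)I\,dt$ in (b). In both cases $dW\,dW^*+2\nu I\,dt=\frac{2\kappa}{\beta}I\,dt$, so

$$dY=M\,dH\,M^*+2\left(\tfrac\kappa\beta-\mu\right)Y\,dt. \tag{8}$$

In both cases the entries $H_{ij}$ with $i\le j$ are independent. The diagonal entries are real, with variance $4t/\beta$. The others have $\beta$ independent real components, each of variance $2t/\beta$. Hence, for Hermitian $K$,

$$\operatorname{tr}(dH\,dH)=\tfrac{4r\kappa}{\beta}\,dt,\qquad\left(\operatorname{tr}(K\,dH)\right)^2=\tfrac4\beta\operatorname{tr}(K^2)\,dt. \tag{9}$$

The Jacobian of $z\mapsto mzm^*$ is again $\det(mm^*)^\kappa$. Indeed, the singular value decomposition reduces this to $m=\operatorname{diag}(s_1,\dots,s_r)$ with $s_i>0$, for which the Jacobian is $\prod_is_i^2\prod_{i<j}(s_is_j)^\beta=\prod_i s_i^{2\kappa}$.

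Let $Z$ have density $f_\beta$ and be independent of $W$. The conditional density of $Z_t=A_t+M_tZM_t^*$ given $W$ is then

$$\rho_t(a)=c\,(\det Y_t)^{\beta\mu}\det(a-A_t)^{-\beta\mu-\kappa}\exp\left(-\tfrac\beta2\operatorname{tr}P_t\right)\mathbf 1_{\{a>A_t\}},$$

where $P_t=M_t^*(a-A_t)^{-1}M_t$. Itô's formula gives

$$d\log\det Y=\operatorname{tr}(Y^{-1}dY)-\tfrac12\operatorname{tr}(Y^{-1}dY\,Y^{-1}dY).$$

By (8) and (9), as long as $a>A_t$,

$$
\begin{aligned}
d\log\det Y&=\operatorname{tr}dH-2r\mu\,dt,\\
d\log\det(a-A)&=-\operatorname{tr}P\,dt,\\
d\operatorname{tr}P&=\operatorname{tr}(P\,dH)+2\left(\tfrac\kappa\beta-\mu\right)\operatorname{tr}P\,dt+\operatorname{tr}(P^2)\,dt.
\end{aligned}
$$

Multiply these lines by $\beta\mu$, $-(\beta\mu+\kappa)$ and $-\frac\beta2$, and add. With $K=2\mu I-P$, we get

$$d\log\rho(a)=\tfrac\beta2\operatorname{tr}(K\,dH)-\tfrac\beta2\operatorname{tr}(K^2)\,dt.$$

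By (9), the martingale term has quadratic variation $\beta\operatorname{tr}(K^2)\,dt$, so $d\rho(a)=\frac\beta2\rho(a)\operatorname{tr}(K\,dH)$. The stopping argument of Step 2 and all of Step 3 now apply word for word, with $f_\beta$ in place of $f$ and the conjugate transpose in place of the transpose. ∎
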